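\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\OO}{\mathcal O}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\m}{\mathsf m}
\newcommand{\f}{\mathsf f}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Initial data and uniform asymptotics for Airy kernel determinant solutions to the KdV equation}
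\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cafasso, Claeys, and Ruzza associated a solution of the Korteweg--de Vries equation to the Airy kernel determinant deformed by a non-decreasing function $\s$. They found its initial data for $x>0$ when $\s$ tends to $1$ exponentially fast. We treat every non-decreasing $\s$ for which the determinant is non-zero. The initial data exist exactly for $0<x<x_*$, where $x_*=\liminf_{r\to+\infty}|\log(1-\s(r))|/(2\sqrt r)$, and they are given by a Bessel kernel determinant. If the lower limit is a finite limit, a rarefaction wave emerges from $x_*$. In the case $\s(+\infty)<1$, which had been left open, we obtain small time asymptotics on the whole line under a sharp condition on the tail of $\s$. They are oscillatory, and modulated by an integro-differential equation.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

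Let $\zeta_1>\zeta_2>\cdots$ be the points of the determinantal process with kernel
\[
K^{\Ai}(\zeta,\zeta')=\int_0^\infty\Ai(\zeta+y)\Ai(\zeta'+y)\dd y.
\]
For a non-decreasing function $\s:\R\to[0,1]$ and for $x\in\R$, $t>0$, put
\begin{equation}\label{Q}
Q_\s(x,t)=\E\prod_{j\ge1}\bigl(1-\s(t^{-2/3}\zeta_j+x/t)\bigr),\qquad
u_\s(x,t)=\pa_x^2\log Q_\s(x,t)+\frac x{2t}.
\end{equation}
Throughout, we write $s=xt^{-1/3}$, $\g=\s(+\infty)$, $\chi_\g=\g1_{[0,\infty)}$, and $r_\pm=\max(\pm r,0)$. For the step function $\chi_\g$ one has \cite{TW}
\[
Q_{\chi_\g}=F_{\rm TW}(-s;\g),\qquad u_{\chi_\g}=\frac x{2t}-t^{-2/3}y_\g^2(-s),
\]
where $F_{\rm TW}(\cdot;\g)$ is the thinned Tracy--Widom distribution and $y_\g$ solves $y''=\xi y+2y^3$ with $y_\g\sim\sqrt\g\Ai$ at $+\infty$. The choice $\s(r)=1/(1+\e^{-r})$ describes the narrow wedge solution of the KPZ equation \cite{ACQ}.

Cafasso, Claeys, and Ruzza \cite[Theorem 1.3]{CCR} proved that $u_\s$ solves the Korteweg--de Vries (KdV) equation if $\s$ is piecewise smooth and $r^2\s\in L^2(\R^-)$; see \cite{PS} for the earlier formal structure. Claeys, Glesner, Ruzza, and Tarricone \cite{CGRT} allowed piecewise smooth, not necessarily monotone, $\s$ which are $\OO(|r|^{-3/2-\epsilon})$ at $-\infty$.

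The limit $t\to0$ is described in \cite[Theorems 1.8 and 1.14]{CCR}, assuming that $\s-\chi_\g$ decays exponentially and that $\s'(r)=\OO(r^{-2})$. These results cover $x\le Mt^{1/3}$ for all $\g$, and $Mt^{1/3}\le x\le K$ only for $\g=1$. In the latter region $u_\s$ tends to a function $v_\s(x)$ defined by a Riemann--Hilbert problem. The restriction to $\g=1$ is left unexplained in \cite[Remark 1.9]{CCR}. Charlier, Claeys, and Ruzza \cite{ChCR} reached $x\to+\infty$ when $1/(1-\s)$ is entire, log-convex, and asymptotically exponential, which again forces $\g=1$.

We determine for which $\s$ and $x$ the initial data exist, and what happens when they do not. We work with the following class.

\begin{assumptions}\label{ass}
The function $\s:\R\to[0,1]$ is non-decreasing, right-continuous, and $\int_{-\infty}^0|r|^{1/2}\s(r)\dd r<\infty$. We call such a function \emph{admissible}.
\end{assumptions}

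This is the largest possible class of monotone functions, and the KdV structure persists on all of it. Let $\phi_0(z;x,t)=t^{1/6}\Ai(t^{2/3}z-s)$.

\begin{theorem}\label{thm:kdv}
If the integral in Assumptions \ref{ass} diverges, then $Q_\s\equiv0$. If $\s$ is admissible, then $Q_\s>0$, and $u=u_\s$ is a classical solution of
\begin{equation}\label{kdv}
\pa_tu+2u\pa_xu+\tfrac16\pa_x^3u=0,\qquad x\in\R,\ t>0.
\end{equation}
There is a function $\phi=\phi_\s(z;x,t)$, entire in $z$, such that
\begin{gather}
u=\frac x{2t}-\frac1t\int_\R\phi^2(r;x,t)\dd\s(r),\label{trace}\\
\pa_x^2\phi=(z-2u)\phi,\qquad \pa_t\phi=-\tfrac23(z+u)\pa_x\phi+\tfrac13(\pa_xu)\phi.\label{lax}
\end{gather}
It satisfies $\phi\sim\phi_0$ as $x\to-\infty$, and also as $z\to\infty$ with $|\arg z|<\pi-\epsilon$. For fixed $t$ and real $z$, it is the only real solution of the integro-differential Painlev\'e II equation, formed by \eqref{trace} and the first equation in \eqref{lax}, for which $\phi\sim\phi_0$ as $x\to-\infty$ and $\int\phi^2\dd\s$ is integrable at $x=-\infty$.
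\end{theorem}

In the asymptotic statements below we assume $\g>0$. Define
\begin{equation}\label{xstar}
x_*=\liminf_{r\to+\infty}\frac{-\log(1-\s(r))}{2\sqrt r}\in[0,+\infty].
\end{equation}
Thus $x_*=0$ whenever $\g<1$. Let $\psi(z;x)=\sqrt{x/2}\,I_0(x\sqrt z)$, with $I_0$ the modified Bessel function. For $0\le x<x_*$ we define
\begin{equation}\label{D}
D_\s(x)=\det(1-T)_{L^2(0,x)},\qquad T(y,y')=\int_\R(\s-\chi_1)(r)\,\psi(r;y)\psi(r;y')\dd r.
\end{equation}

\begin{theorem}\label{thm:init}
Let $\s$ be admissible.
\begin{itemize}
\item[(i)] For any $M$, we have as $t\to0$, uniformly for $x\le Mt^{1/3}$,
\[
u_\s=\frac x{2t}-t^{-2/3}\bigl(y_\g^2(-s)+o(1)\bigr),\qquad \log Q_\s=\log F_{\rm TW}(-s;\g)+o(1).
\]
\item[(ii)] Suppose $x_*>0$. Then $D_\s$ is positive and $C^2$ on $(0,x_*)$, and
\begin{equation}\label{v}
\lim_{t\to0}u_\s(x,t)=v_\s(x):=\frac1{8x^2}+\pa_x^2\log D_\s(x)
\end{equation}
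locally uniformly on $(0,x_*)$. For any $0<X<x_*$, we have as $t\to0$, uniformly for $x\le X$,
\[
u_\s=\frac x{2t}-t^{-2/3}y_1^2(-s)+\OO(1),\qquad \log Q_\s=\log F_{\rm TW}(-s;1)+\log D_\s(x_+)+o(1).
\]
\item[(iii)] If $x_0\notin(0,x_*)$, then $u_\s\notin L^2\bigl((x_0-\epsilon,x_0+\epsilon)\times(0,\epsilon)\bigr)$ for every $\epsilon>0$.
\end{itemize}
\end{theorem}

So the restriction to $\g=1$ in \cite{CCR} is not an artifact of the method, and $\g=1$ alone does not suffice. If $1-\s(r)=\e^{-cr^\beta}$ for large $r$, the initial data exist for all $x>0$ when $\beta>1/2$, on $(0,c/2)$ when $\beta=1/2$, and nowhere when $\beta<1/2$. Under the hypotheses of \cite{CCR} we have $x_*=\infty$, and \eqref{v} is a closed formula for the function $v_\s$ introduced there. Deformed Bessel kernel determinants with weights on one half-line were studied by Ruzza \cite{Ruzza}; the weight in \eqref{D} lives on the whole line and changes sign.

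To the right of $x_*$ we find a rarefaction wave.

\begin{theorem}\label{thm:fan}
Let $\s$ be admissible, and suppose that the lower limit in \eqref{xstar} is a finite limit. Then for every $x\in\R$,
\begin{equation}\label{fan}
\lim_{t\to0}t\log Q_\s(x,t)=-\tfrac1{12}\bigl(x_+^3-(x-x_*)_+^3\bigr).
\end{equation}
Consequently $2t\,u_\s(x,t)\to\min(x,0)+(x-x_*)_+$ in the sense of distributions.
\end{theorem}

We now let $\g<1$, where much more can be said. For $x>0$ set
\begin{equation}\label{param}
\begin{gathered}
\kappa=-\log(1-\g),\qquad \nu=\frac\kappa{2\pi},\qquad k=\sqrt{xt},\qquad N=s^{3/2},\\
\theta=\tfrac23N-\nu\log(8N)+\arg\Gamma(1+\ii\nu)-\tfrac\pi4.
\end{gathered}
\end{equation}
Let $\f(\lambda)=\lambda\e^{-\ii\lambda}\,{}_1F_1(1-\ii\nu;2;2\ii\lambda)$. This is the real solution of the Coulomb wave equation $\f''+(1-2\nu/\lambda)\f=0$ with $\f(0)=0$, $\f'(0)=1$. Put
\[
E=\sqrt{\kappa/\g}\,(\f'-\ii\f),\qquad L_k(z,r)=\frac{\im\bigl(\overline{E(kz)}E(kr)\bigr)}{\pi(z-r)},
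\]
and consider the linear equation
\begin{equation}\label{b}
b(z;k)=E(kz)+\int_\R L_k(z,r)(\s-\chi_\g)(r)\,b(r;k)\dd r,\qquad z\in\R.
\end{equation}

\begin{theorem}\label{thm:osc}
Let $\s$ be admissible, with $\g<1$ and $\g-\s(r)=o(r^{-1/2})$ as $r\to+\infty$. For every $k>0$, equation \eqref{b} has a unique bounded solution. Let $B_\s(k)=\int b^2(r;k)\dd\s(r)$. For any $t_0>0$, we have as $xt^{-1/3}\to+\infty$, uniformly for $0<t\le t_0$,
\begin{equation}\label{osc}
u_\s(x,t)=\frac x{2t}-\frac1{2\pi\sqrt{xt}}\Bigl(\kappa+\re\bigl[B_\s(\sqrt{xt})\,\e^{2\ii\theta}\bigr]+o(1)\Bigr).
\end{equation}
Moreover, $b$ satisfies
\begin{equation}\label{bode}
\ii\,\pa_kb=\Bigl(z-\frac\nu k\Bigr)b+\frac{\bar b}{2\pi k}\int_\R b^2\dd\s,\qquad \int_\R|b|^2\dd\s=\kappa.
\end{equation}
We have $|B_\s|\le\kappa$ and $B_\s(0+)=\kappa$. If $\s$ is continuous, then $k^{-1}\int_0^k|B_\s|^2\to0$ as $k\to\infty$.
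\end{theorem}

Together with Theorem \ref{thm:init}(i), this covers all $x\in\R$ as $t\to0$. In the region $t^{1/3}\ll x\le K$ missing from \cite{CCR}, it reads
\[
u_\s(x,t)=\frac x{2t}-\frac{\kappa}{\pi\sqrt{xt}}\bigl(\cos^2\theta+o(1)\bigr).
\]
The shape of $\s$ becomes visible when $x$ is of order $1/t$. For continuous $\s$, the oscillations fade in the mean as $xt\to\infty$.

\begin{remark}\label{rem:sharp}
The tail condition is sharp: \eqref{osc} can fail if $o(r^{-1/2})$ is replaced by $\OO(r^{-1/2})$. See Section \ref{sec:end}.
\end{remark}

For the determinant itself, one formula is valid on the whole line.

\begin{theorem}\label{thm:Q}
Let $\s$ be admissible, with $\g<1$ and $\int r^4|\s-\chi_\g|\dd r<\infty$. As $t\to0$, uniformly for $x\in\R$,
\[
\log Q_\s(x,t)=\log F_{\rm TW}(-s;\g)+\log\det\bigl(1-L_k(\s-\chi_\g)\bigr)+\OO(t^{2/3}),
\]
where $k=\sqrt{x_+t}$ and $L_0=0$.
\end{theorem}

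The expansion of $\log F_{\rm TW}(-s;\g)$ as $s\to+\infty$, with its constant term, is due to Bothner and Buckingham \cite{BB}. Charlier and Claeys \cite{ChC} treated finitely many jumps at mutual distances comparable to their distance from the edge, which is a different regime. The kernel $L_k$ is a confluent hypergeometric kernel; its determinants with piecewise constant weights are related to coupled Painlev\'e V systems in \cite{XZZ}.

\begin{remark}
For $\g=1$ our description beyond $x_*$ is only at leading order, and we do not treat $x\to+\infty$, for which \cite{ChCR} remains the reference. Under its stronger hypotheses, \cite{CCR} also gives rates where Theorem \ref{thm:init} gives $o(1)$.
\end{remark}

\paragraph{Methodology.}
We do not use a steepest descent analysis for $\s$. We compare $\s$ with the step function $\chi_\g$ through resolvent identities of Tracy--Widom and Gelfand--Levitan type, and we exploit positivity. The kernel $K_\s$ below and its relation to the Stark operator appear in \cite{CGRT}. For $\g<1$, the key point is a uniform bound on $\phi_\s$. We derive it from the monotonicity of Christoffel functions in the weight, a classical device for orthogonal polynomials. Theorem \ref{thm:fan} combines a Hopf--Lax inequality, which comes from the KdV equation, with a change of drift in the stochastic Airy operator, an idea taken from Tsai \cite{Tsai}.

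\paragraph{Outline for the rest of the paper.}
Section \ref{sec:2} contains the operator identities and the proof of Theorem \ref{thm:kdv}. In Section \ref{sec:3} we prove Theorem \ref{thm:init}(i)--(ii), and in Section \ref{sec:4} we prove Theorems \ref{thm:init}(iii) and \ref{thm:fan}. Section \ref{sec:5} is devoted to $\g<1$.

\section{Operator characterization of $Q_\s$ and the KdV equation}\label{sec:2}

Primes on functions of $x$ denote $x$-derivatives, and $(\cdot,\cdot)$ is the scalar product of $L^2(\R)$. We write $\jb\zeta=1+|\zeta|$ and
\[
p_\s=\pa_x\log Q_\s+\frac{x^2}{4t},
\]
so that $p_\s'=u_\s$.

\subsection{Resolvent identities}

The kernel
\[
K(z,r)=\int_{-\infty}^x\phi_0(z;y,t)\phi_0(r;y,t)\dd y=t^{2/3}K^\Ai(t^{2/3}z-s,t^{2/3}r-s)
\]
defines the orthogonal projector of $L^2(\R)$ onto a space $\mathcal H$ of entire functions. The function $K^\Ai(\zeta,\zeta)$ decays superexponentially at $+\infty$ and behaves like $|\zeta|^{1/2}/\pi$ at $-\infty$. Hence $K\s K$ is trace class exactly when $\s$ is admissible. Otherwise, truncating $\s$ and using $\det(1-A)\le\e^{-\tr A}$ for $0\le A\le1$, we get $Q_\s=0$.

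Let $\s$ be admissible. The operator $W_\s=K(1-\s)K$ on $\mathcal H$ is a compact perturbation of the identity. It is strictly positive, because a non-zero entire function cannot vanish on a half-line. So $W_\s$ is invertible and $Q_\s=\det W_\s>0$. Define
\[
K_\s=W_\s^{-1}K,\qquad \phi_\s=\phi_0+K_\s(\s\phi_0).
\]
Equivalently, $\phi_\s-\phi_0\in\mathcal H$ and $\phi_\s=\phi_0+K(\s\phi_\s)$. If $\tau$ is also admissible and $\delta=\s-\tau$, the identity $W_\s=W_\tau-K\delta K$ gives
\begin{equation}\label{rel}
\phi_\s=\phi_\tau+K_\tau(\delta\phi_\s),\qquad K_\s=K_\tau+K_\tau\delta K_\s,\qquad Q_\s/Q_\tau=\det(1-K_\tau\delta).
\end{equation}
If $\g<1$, then $1-\g\le W_\s\le1$. Therefore, as operators and on the diagonal,
\begin{equation}\label{christ}
K\le K_\s\le(1-\g)^{-1}K.
\end{equation}
With $\s^t(r)=\s(t^{-2/3}r)$, a change of variables gives
\begin{equation}\label{scal}
Q_\s(x,t)=Q_{\s^t}(s,1),\qquad \phi_\s(z;x,t)=t^{1/6}\phi_{\s^t}(t^{2/3}z;s,1).
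\end{equation}

We will use the following formulas several times. Let $y\mapsto h(y)$ be a $C^1$ curve of real functions in $L^2(\R)$, defined for $y>y_0\ge-\infty$, with $\int_{y_0}^x\|h\|^2\dd y<\infty$. Let $J$ be multiplication by a function with values $\pm1$. Put $Vg=\int_{y_0}^xg(y)h(y)\dd y$ and $G=VV^*$, so that $G'=h\otimes h$. If $1-V^*JV>0$, then $D=\det(1-JG)$ satisfies
\begin{align}
(\log D)'&=-(h,(J-G)^{-1}h)=\min_{g\in L^2(y_0,x)}\bigl\{\|g\|^2-(h+Vg,J(h+Vg))\bigr\},\label{d1}\\
(\log D)''&=-2(h',(J-G)^{-1}h)-(h,(J-G)^{-1}h)^2.\label{d2}
\end{align}
These follow from Jacobi's formula and from $(J-G)^{-1}=J+JV(1-V^*JV)^{-1}V^*J$.

Take first $h=\sqrt\s\phi_0$ and $J=1$. This curve is $C^1$, since $\phi_0'(r)^2=\OO(|r|^{1/2})$ at $-\infty$, and $D=Q_\s$. By \eqref{d1}, $\pa_x\log Q_\s$ is non-positive and tends to $0$ as $x\to-\infty$, and
\begin{equation}\label{mono}
\s\le\tau\quad\Longrightarrow\quad p_\s\ge p_\tau.
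\end{equation}
With $k_z=\sqrt\s K(\cdot,z)$, we have
\begin{equation}\label{expl}
\phi_\s(z)=\phi_0(z)+(k_z,(1-G)^{-1}h),\qquad K_\s(z,r)=K(z,r)+(k_z,(1-G)^{-1}k_r).
\end{equation}
Since $k_z'=\phi_0(z)h$, differentiation gives $\pa_xK_\s(z,r)=\phi_\s(z)\phi_\s(r)$. Hence
\begin{equation}\label{Kint}
K_\s(z,r)=\int_{-\infty}^x\phi_\s(z;y,t)\phi_\s(r;y,t)\dd y.
\end{equation}

\begin{lemma}\label{lem:cont}
Let $\tau_n\to\s$ almost everywhere, where all these functions are admissible and bounded above by one admissible function. Then $\log Q_{\tau_n}$ and its first two $x$-derivatives converge to those for $\s$, uniformly for $x\le X$ and $t$ in compact subsets of $(0,\infty)$. Also $\phi_{\tau_n}\to\phi_\s$ and $\phi_{\tau_n}'\to\phi_\s'$ locally uniformly.
\end{lemma}

\begin{proof}
By dominated convergence, $h$ and $h'$ converge in $L^2$ and $G$ converges in trace norm, uniformly on the stated set. Since $G(x)\le G(X)$ and $\|G(X)\|<1$, the claims follow from \eqref{d1}, \eqref{d2}, and \eqref{expl}.
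\end{proof}

\subsection{Proof of Theorem \ref{thm:kdv}}

Let $\s_R$ be equal to $0$ on $(-\infty,-R)$, to $\s$ on $[-R,R)$, and to $\g$ on $[R,\infty)$. Let $\tau_n$ be a mollification of $\s_n$ at scale $1/n$. By \cite[Theorem 1.3]{CCR}, equations \eqref{kdv}--\eqref{lax} hold for $\tau_n$. The wave function in that theorem is ours: it is built from the second component of $Y_\pm\mathbf f=(1-\mathbb K^\Ai_{\s,x,t})^{-1}\mathbf f$, in the notation of \cite[Section 2]{CCR}.

By Lemma \ref{lem:cont}, the Schr\"odinger equation in \eqref{lax} and the inequality $\pa_x^2\log Q_\s\le0$ hold for every admissible $\s$. Next,
\[
|\phi_\s(z)-\phi_0(z)|\le K(z,\bar z)^{1/2}\,\|W_\s^{-1}\|\,\|\s\phi_0\|.
\]
The asymptotics of $\Ai'/\Ai$ show that $K(z,\bar z)=\int_{-\infty}^x|\phi_0(z;y,t)|^2\dd y=o(|\phi_0(z;x,t)|^2)$ in both limits of the theorem. So $\phi_\s\sim\phi_0$ in both.

We need a standard Volterra estimate for Stark operators; compare \cite{TU}. Let $\m(\zeta)=\jb\zeta^{-1/4}\exp(-\frac23\zeta_+^{3/2})$.

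\begin{lemma}\label{lem:volt}
Let $t=1$ and $q=-\pa_x^2\log Q_\s$. There is an absolute constant $C$ such that, for real $z$ and $x$,
\[
|\phi_\s(z)|+\jb{z-x}^{-1/2}|\phi_\s'(z)|\le C\,\m(z-x)\exp\Bigl(C\int_{-\infty}^x\frac{q(y)\dd y}{\jb{z-y}^{1/2}}\Bigr).
\]
\end{lemma}

\begin{proof}
We have $\phi_\s''=(z-x+2q)\phi_\s$, with $q\ge0$ and $\int_{-\infty}^xq=-\pa_x\log Q_\s<\infty$. Let $\mathcal G(x,y)$ solve $\pa_x^2\mathcal G=(z-x)\mathcal G$, with $\mathcal G=0$ and $\pa_x\mathcal G=1$ at $x=y$. The usual bounds on Airy functions give, for $y\le x$,
\[
|\mathcal G|+\jb{z-x}^{-1/2}|\pa_x\mathcal G|\le C\jb{z-y}^{-1/2}\,\m(z-x)/\m(z-y).
\]
So the Volterra equation $\phi=\phi_0+2\int_{-\infty}^x\mathcal Gq\phi\dd y$ has a solution obeying the stated bound. This solution is asymptotic to $\phi_0$ as $x\to-\infty$. Every linearly independent solution of the differential equation is unbounded there, so $\phi=\phi_\s$.
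\end{proof}

By \eqref{scal}, the lemma gives bounds on $\phi_{\tau_n}$ and $\phi_{\tau_n}'$ which are uniform in $n$ and locally uniform in $(x,t)$. Compute the first three $x$-derivatives of $\int\phi_{\tau_n}^2\dd\tau_n$ using the Schr\"odinger equation. The integrands are $\OO(\jb r)$ for $r<0$ and decay for $r>0$. The measures $\mathrm d\tau_n$ converge weakly to $\mathrm d\s$, and $r_-^{3/2}$ is uniformly integrable with respect to them. Thus \eqref{trace} holds for $\s$, and, successively, $u_{\tau_n}'$, $u_{\tau_n}''$, $u_{\tau_n}'''$ converge locally uniformly. The time derivatives then converge by \eqref{kdv} and \eqref{lax}, and these equations pass to the limit.

For uniqueness, take $t=1$ and let $\tilde\phi$ be another solution, with $\tilde q=\int\tilde\phi^2\dd\s$. Subtracting the two Volterra equations gives $|\phi_\s-\tilde\phi|\le C\m(z-x)\int_{-\infty}^x|q-\tilde q|$ for $x\le X$. Therefore
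\[
|q-\tilde q|(x)\le C\int_\R\m(r-x)^2\dd\s(r)\int_{-\infty}^x|q-\tilde q|\dd y.
\]
The first integral is integrable over $x\le X$, so Gronwall's lemma gives $q=\tilde q$. Hence $\phi_\s=\tilde\phi$. \qed

\medskip
We record two consequences. By \eqref{Kint} and the Schr\"odinger equation,
\begin{equation}\label{CD}
K_\s(z,r)=\frac{\phi_\s'(z)\phi_\s(r)-\phi_\s(z)\phi_\s'(r)}{z-r}.
\end{equation}
Secondly,
\begin{equation}\label{pkdv}
\pa_tp_\s+u_\s^2+\tfrac16u_\s''=0.
\end{equation}
Indeed, by \eqref{kdv}, $p(x,t_2)-p(x,t_1)+\int_{t_1}^{t_2}(u^2+\frac16u'')\dd t$ is independent of $x$. It vanishes for $\s=0$. For $\tau_n$, it differs from the expression for $\s=0$ by terms which decay superexponentially as $x\to-\infty$, by Lemma \ref{lem:volt}. So it vanishes for $\tau_n$, and then for $\s$.

\section{Small time asymptotics when $x<x_*$}\label{sec:3}

As $t\to0$, we have $\s^t\to\chi_\g$ almost everywhere, and $\s^t\le\max(\s,\chi_1)$ for $t\le1$. Thus Theorem \ref{thm:init}(i) follows from \eqref{scal} and Lemma \ref{lem:cont}. In the rest of this section $\chi=\chi_1$, $t\le1$, and $\ell=x_++t^{1/3}$.

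\subsection{Estimates for the step function}

By Theorem \ref{thm:kdv}, $\phi_*:=\phi_\chi(0;x,t)=t^{1/6}y_1(-s)$. The Hastings--McLeod solution $y_1$ is positive and decreasing, and
\[
y_1(-s)=\sqrt{s/2}\,\Bigl(1-\frac1{8s^3}+\OO(s^{-6})\Bigr),\qquad s\to+\infty,
\]
see \cite{HM,TW}. By the differential equation, the leading term may be differentiated. So for $x\ge0$,
\begin{equation}\label{hm}
C^{-1}\ell\le\phi_*^2\le C\ell,\qquad 0\le\phi_*'\le C\ell^{-1/2},\qquad |u_\chi|\le C\ell^{-2}.
\end{equation}
We also have $p_\chi=t^{-1/3}\bigl[(y_1^2-s/2)^2-(y_1')^2\bigr]$, with $y_1$ and its derivative evaluated at $-s$. As $t\to0$, locally uniformly in $x>0$, we get $\phi_*\to\sqrt{x/2}$ together with its derivative, $u_\chi\to1/(8x^2)$, and $p_\chi\to-1/(8x)$.

\begin{lemma}\label{lem:step1}
For real $z$ and $x$,
\begin{equation}\label{stepb}
|\phi_\chi(z)|\le C\ell^{1/2}\e^{x_+\sqrt{z_+}},\qquad
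|\phi_\chi'(z)|\le C\bigl(\ell^{-1/2}+\ell^{1/2}z_+^{1/2}+z_-^{1/4}\bigr)\e^{x_+\sqrt{z_+}}.
\end{equation}
At $x=0$ we have $K_\chi(z,z)\le Ct^{2/3}(1+z_-)^{1/2}$. As $t\to0$, $\phi_\chi\to\psi$ and $\phi_\chi'\to\psi'$, locally uniformly in $z\in\R$, $x>0$.
\end{lemma}

\begin{proof}
For $x\le0$, the bounds follow from \eqref{scal}, Lemma \ref{lem:volt}, and \eqref{Kint}.

For $x\ge0$, put $g=\phi_\chi/\phi_*$. Then $(\phi_*^2g')'=z\phi_*^2g$. Since $\phi_*'/\phi_*\ge0$,
\[
(g'^2+|z|g^2)'\le4z_+|gg'|\le2\sqrt{z_+}\,(g'^2+|z|g^2).
\]
At $x=0$ we have $g'^2+|z|g^2\le C|z|$. By scaling it suffices to check this for $t=1$. For large $|z|$ it follows from Lemma \ref{lem:volt}. For bounded $z$ it holds because $g'$ is entire in $z$ and vanishes at $z=0$. Hence
\begin{equation}\label{gb}
g'^2+|z|g^2\le C|z|\e^{2x\sqrt{z_+}},\qquad x\ge0.
\end{equation}
With \eqref{hm}, this proves \eqref{stepb}, except for the bound on $\phi_\chi'$ when $z<0$.

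In that case let $\mathcal E=\phi_\chi'^2+|z|\phi_\chi^2$. By \eqref{gb}, $\mathcal E\le C(\ell^{-1}+|z|\ell)$, which suffices while $\ell\le|z|^{-1/2}$. Let $x_0=(|z|^{-1/2}-t^{1/3})_+$. Then $\mathcal E(x_0)\le C|z|^{1/2}$, by the last bound if $x_0>0$ and by Lemma \ref{lem:volt} if $x_0=0$. Moreover $|\mathcal E'|\le2|u_\chi||z|^{-1/2}\mathcal E$, and $\int_{x_0}^\infty|u_\chi|\dd x\le C|z|^{1/2}$. So $\mathcal E\le C|z|^{1/2}$ for all $x\ge x_0$.

Finally let $t\to0$, with $z$ bounded. At $x=0$, we have $g\to1$ by scaling and $\phi_*^2g'\to0$ by \eqref{gb}. The functions $g$ are equicontinuous on bounded intervals. Every limit point satisfies $g(0)=1$ and $xg'=z\int_0^xyg(y)\dd y$, so it equals $I_0(x\sqrt z)$. The integrated equation also gives convergence of $g'$ for $x>0$.
\end{proof}

\subsection{Asymptotics for $u_\s$ and $Q_\s$}

Let $0<X<x_*$, $\delta=\s-\chi$, and $J=\operatorname{sgn}\delta$, with $J=1$ where $\delta=0$. By Assumptions \ref{ass} and \eqref{xstar},
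\[
\int_{-\infty}^0\jb r^{1/2}|\delta|\dd r+\int_0^\infty\jb r\,\e^{2X\sqrt r}|\delta|\dd r<\infty.
\]
Consider the curves $h_t=|\delta|^{1/2}\phi_\chi$ on $\R$ and $h_0=|\delta|^{1/2}\psi$ on $(0,X]$, with associated operators $G_t$ and $G_0$. By \eqref{rel} and \eqref{Kint},
\[
Q_\s/Q_\chi=\det(1-JG_t),\qquad D_\s=\det(1-JG_0).
\]
By Lemma \ref{lem:step1} and dominated convergence, $h_t\to h_0$ and $h_t'\to h_0'$ in $L^2$, locally uniformly on $(0,X]$. Furthermore, uniformly for $x\le X$,
\[
\|G_t(x)-G_0(x_+)\|_{\rm tr}\to0,\qquad \|h_t\|\le C\ell^{1/2},\qquad \|h_t'\|\le C\ell^{-1/2}.
\]

For $g\in L^2(0,x)$, let $F_g=\int_0^xg(y)\psi(\cdot;y)\dd y$. This function is entire, and $\int_{-\infty}^0F_g^2=\|g\|^2$ by Plancherel's theorem for the Hankel transform. Hence
\begin{equation}\label{pos}
(g,(1-T)g)=\int_\R(1-\s)F_g^2\dd r>0\qquad\text{for }g\ne0.
\end{equation}
So $D_\s>0$. By continuity, $(J-G_0(x))^{-1}$ is bounded on $[0,X]$, and then $(J-G_t(x))^{-1}$ is bounded for $x\le X$ and small $t$.

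The formula for $\log Q_\s$ in Theorem \ref{thm:init}(ii) follows. By \eqref{d2}, $u_\s-u_\chi=\OO(1)$ uniformly for $x\le X$, and \eqref{v} holds. This proves part (ii). By \eqref{d1}, we also obtain
\begin{equation}\label{plim}
p_\s(x,t)\to-\frac1{8x}+\pa_x\log D_\s(x),\qquad\text{locally uniformly on }(0,x_*).
\end{equation}

\section{Small time asymptotics when $x>x_*$}\label{sec:4}

\subsection{Absence of initial data}

Since $u_\s\le x/(2t)$, Theorem \ref{thm:init}(iii) is clear for $x_0\le0$. It remains to show that $u_\s\notin L^2(I\times(0,\epsilon))$ for every bounded open interval $I\subset(x_*,\infty)$.

For $R\ge0$, let $\hat\s_R=\max(\s,1_{[R,\infty)})$. Its threshold \eqref{xstar} is infinite. By \eqref{mono} and \eqref{plim},
\begin{equation}\label{PR}
p_\s(x,t)\ge p_{\hat\s_R}(x,t)\longrightarrow P_R(x):=-\frac1{8x}+\pa_x\log D_{\hat\s_R}(x)
\end{equation}
as $t\to0$, locally uniformly in $x>0$. The function $P_R$ is non-decreasing in $R$.

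We claim that $P_R(x)\to+\infty$ as $R\to\infty$ if $x>x_*$. By \eqref{d1}, with $\psi=\psi(r;x)$,
\[
\pa_x\log D_{\hat\s_R}=\min_g\Bigl\{\|g\|^2-\int_{-\infty}^0\s\,(\psi+F_g)^2\dd r+\int_0^R(1-\s)(\psi+F_g)^2\dd r\Bigr\}.
\]
By \eqref{pos} for $\hat\s_0$ and compactness of $T$, the first two terms are at least $c\|g\|^2-C$, with $c>0$ and $C$ independent of $R$. If $P_R(x)$ stayed bounded, so would the norms of the minimizers. Now
\[
F_g(r)^2\le\|g\|^2\int_0^x\psi(r;y)^2\dd y=\|g\|^2\,o\bigl(\psi(r;x)^2\bigr),\qquad r\to+\infty.
\]
Thus the minimizers would satisfy $|\psi+F_g|\ge\psi/2$ for $r\ge r_0$, with $r_0$ independent of $R$. This would give $\int^\infty(1-\s)\psi^2\dd r<\infty$.

However, there are $x_1<x$ and $r_n\to\infty$ such that $1-\s\ge\e^{-2x_1\sqrt{r_n}}$ on $[r_n-1,r_n]$. Since $\psi^2\sim\e^{2x\sqrt r}/(4\pi\sqrt r)$, the integral diverges. This proves the claim.

Let $\eta\ge0$ be a non-zero test function supported in $I$. By \eqref{PR} and monotone convergence, $\int\eta\,p_\s(\cdot,t)\dd x\to+\infty$ as $t\to0$. On the other hand, \eqref{pkdv} gives
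\[
\int\eta\,p_\s(\cdot,t)\dd x=\int\eta\,p_\s(\cdot,\epsilon)\dd x+\int_t^\epsilon\!\!\int\bigl(\eta u_\s^2+\tfrac16\eta''u_\s\bigr)\dd x\dd t'.
\]
The right-hand side would be bounded if $u_\s\in L^2(I\times(0,\epsilon))$. This completes the proof of Theorem \ref{thm:init}. \qed

\subsection{Proof of Theorem \ref{thm:fan}}

For $x\le0$ and for $0<x<x_*$, \eqref{fan} follows from Theorem \ref{thm:init} and $\log F_{\rm TW}(-s;1)\sim-s^3/12$. Since $\log Q_\s$ is monotone in $x$, it suffices to treat $x>x_*$. Monotonicity then also gives convergence in $L^1_{\rm loc}$, and hence the statement about $u_\s$.

\paragraph{Upper bound.}
If $x_*=0$, use $Q_\s\le1$. Otherwise take $0<\epsilon<x_0<x_*$ with $\epsilon<1$. Let $\eta$ be the fourth power of a real test function supported in $[0,\epsilon]$, with $\int\eta=1$. Then $|\eta''|\le C\sqrt\eta$. By \eqref{pkdv} and Jensen's inequality, the convolution $\bar p=\eta*p_\s$ in $x$ satisfies
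\[
\pa_t\bar p=-\eta*u_\s^2-\tfrac16\eta''*u_\s\le-(1-\epsilon)\,\eta*u_\s^2+C_\epsilon\le-(1-\epsilon)(\pa_x\bar p)^2+C_\epsilon.
\]
Along the segment from $(x_0,0)$ to $(x,t)$, the time derivative of $\bar p$ is therefore at most $(x-x_0)^2/(4(1-\epsilon)t^2)+C_\epsilon$. By \eqref{plim}, $\bar p$ has a finite limit at $(x_0,0)$, independent of the segment. So
\[
\limsup_{t\to0}t\,\bar p(x,t)\le\frac{(x-x_0)^2}{4(1-\epsilon)}.
\]
Since $\pa_x\log Q_\s$ is non-increasing in $x$, it is at most $\bar p-(x-\epsilon)^2/(4t)$. Letting $\epsilon\to0$ and $x_0\to x_*$, we get
\[
\limsup_{t\to0}t\,\pa_x\log Q_\s\le\tfrac14\bigl((x-x_*)^2-x^2\bigr),\qquad x>x_*.
\]
As $\pa_x\log Q_\s\le0$, Fatou's lemma allows us to integrate from $x_*$. This gives the upper bound in \eqref{fan}.

\paragraph{Lower bound.}
By Ram\'irez, Rider, and Vir\'ag \cite{RRV}, the points $-\zeta_j$ can be realized as the eigenvalues of
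\[
H=-\pa_y^2+y+\sqrt2\,w'(y)
\]
on $(0,\infty)$ with Dirichlet condition. Here $w$ is a standard Brownian motion, and $H$ is defined by its quadratic form. Put
\[
s_*=x_*t^{-1/3},\qquad S=s-s_*,\qquad v(y)=\min(s_*,(s-y)_+).
\]
Let $Z_1\ge Z_2\ge\cdots$ be the eigenvalues of $s-H-v$, and let $f=-\log(1-\s)$. Adding $v$ to $H$ amounts to giving $w$ the drift $v/\sqrt2$. The Cameron--Martin formula and Jensen's inequality yield
\begin{equation}\label{CM}
\log Q_\s\ge-\frac14\int_0^\infty v^2\dd y-\E\sum_jf(t^{-2/3}Z_j).
\end{equation}
For any $\epsilon>0$, our hypothesis gives $f(r)\le C_\epsilon\s(r)+2(x_*+\epsilon)\sqrt{r_+}$. Since $v\ge0$, we have $Z_j\le s+\zeta_j$. Hence $\E\sum\s^t(Z_j)=\OO(s^{3/2})$, by admissibility.

To estimate $\sum\sqrt{(Z_j)_+}$, impose Dirichlet conditions at $S,S+1,\dots,S+n$, where $n=\lceil s_*\rceil$. For each $Z$, this lowers the number of eigenvalues above $Z$ by at most $n+1$. It does not change that number if $Z\ge s+\zeta_1$.

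The potential $y+v-s$ equals $y-S$ on $(0,S)$. On each of the other $n+1$ intervals, it is at least $(y-y_0)-1$, where $y_0$ is the left endpoint. By the min-max principle, the expected counting function of the first piece is at most that of the points $S+\zeta_j$. For every other piece, it is at most that of the points $1+\zeta_j$. Integrating against $\mathrm dZ/(2\sqrt Z)$, we obtain
\begin{align*}
\E\sum_j\sqrt{(Z_j)_+}&\le\E\sum_j\sqrt{(S+\zeta_j)_+}+(n+1)\,\E\Bigl[\sum_j\sqrt{(1+\zeta_j)_+}+\sqrt{(s+\zeta_1)_+}\Bigr]\\
&=\frac{1+o(1)}\pi\int_0^S\sqrt{Z(S-Z)}\dd Z+\OO(s^{3/2})=(1+o(1))\frac{S^2}8.
\end{align*}
Since $\int v^2=s_*^2S+s_*^3/3$, \eqref{CM} gives
\[
\liminf_{t\to0}t\log Q_\s\ge-\tfrac14\bigl(x_*^2(x-x_*)+\tfrac13x_*^3+(x_*+\epsilon)(x-x_*)^2\bigr).
\]
As $\epsilon\to0$, the right-hand side tends to $-\frac1{12}(x^3-(x-x_*)^3)$. \qed

\section{Uniform asymptotics when $\g<1$}\label{sec:5}

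In this section $0<\g<1$ and $\chi=\chi_\g$. We assume that
\begin{equation}\label{A}
\int_{-\infty}^0|r|^{1/2}\dd\s(r)\le A,\qquad \g-\s(r)\le Ar^{-1/2}\quad(r>0).
\end{equation}
Constants may depend on $\g$, $A$, and $t_0$, but not on $R$. The truncations $\s_R$ satisfy \eqref{A} with the same $A$, and $\s^t$ satisfies it with $t^{1/3}A$.

\subsection{A priori estimates for $\phi_\s$}

\begin{lemma}\label{lem:apriori}
For $t=1$ and all real $z$ and $x$, we have $|\phi_\s(z)|+\jb{z-x}^{-1/2}|\phi_\s'(z)|\le C\,\m(z-x)$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_\s$ and $q=\int\phi^2\dd\s$. By \eqref{Kint} and \eqref{christ},
\begin{equation}\label{L2}
\int_{-\infty}^x\phi(z;y)^2\dd y\le C\bigl(1+(x-z)_+\bigr)^{1/2},\qquad\text{and so}\qquad\int_{-\infty}^xq\dd y\le C(1+x_+)^{1/2}.
\end{equation}
For $x\le8$ the claim follows from Lemma \ref{lem:volt}. Let $x>8$.

If $z\le-x$, split the integral in Lemma \ref{lem:volt} at $y=0$. Both parts are bounded, by \eqref{L2}.

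If $-x\le z\le x/2$, let $\mathcal E(y)=(y-z)\phi^2+\phi'^2$ for $y\in[3x/4,x]$. Then
\[
|\mathcal E'|=|\phi^2+4q\phi\phi'|\le C(x^{-1}+x^{-1/2}q)\,\mathcal E,
\]
so $\mathcal E(x)\le C\mathcal E(y)$ on this interval, by \eqref{L2}. Let $0\le\eta\le1$ be supported in the interval, with $\int\eta\ge cx$ and $|\eta''|\le Cx^{-2}$. Integrating by parts and using $q\ge0$, we get
\[
\int\eta\phi'^2\dd y=\int\bigl(\tfrac12\eta''+\eta\,(y-z-2q)\bigr)\phi^2\dd y\le Cx\int_{-\infty}^x\phi^2\dd y\le Cx^{3/2}.
\]
Hence $x\,\mathcal E(x)\le C\int\eta\,\mathcal E\le Cx^{3/2}$, which is the claim.

If $z\ge x/2$, we again bound the integral in Lemma \ref{lem:volt}. The part $y\le x/4$ is bounded, by \eqref{L2}. For $y\in[x/4,x]$, write $q=q_1+q_2$, where $q_1$ comes from $r\le x/8$ and $q_2$ from $r>x/8$. The cases already treated give $q_1\le Cx^{-1/2}$, so $\int_{x/4}^xq_1\jb{z-y}^{-1/2}\dd y\le C$. By \eqref{L2} and \eqref{A}, $\int_{x/4}^xq_2\dd y\le C\sqrt x\,(\g-\s(x/8))\le C$.
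\end{proof}

From now on $t\le t_0$ and $N\ge1$. Let $\omega=\sqrt{x/t}$. The parameters \eqref{param} satisfy
\[
k=t\omega,\qquad \omega^2=N/k,\qquad k^3=t^2N.
\]
We introduce the complex amplitude
\[
a_\s(z)=\sqrt\pi\,\bigl(\omega^{1/2}\phi_\s(z)-\ii\omega^{-1/2}\phi_\s'(z)\bigr),\qquad z\in\R.
\]
Equations \eqref{trace} and \eqref{CD} become
\begin{equation}\label{ua}
u_\s=\frac x{2t}-\frac1{\pi k}\int(\re a_\s)^2\dd\s,\qquad K_\s(z,r)=\frac{\im\bigl(\overline{a_\s(z)}a_\s(r)\bigr)}{\pi(z-r)}.
\end{equation}
At fixed $t$, the Schr\"odinger equation becomes
\begin{equation}\label{aode}
\pa_ka_\s=2\ii\omega^2a_\s+\frac{\bar a_\s}{2k}-2\ii\Bigl(z+\frac2{\pi k}\int(\re a_\s)^2\dd\s\Bigr)\re a_\s.
\end{equation}
By Lemma \ref{lem:apriori} and \eqref{scal}, if $\s$ and $\tau$ satisfy \eqref{A}, then
\begin{equation}\label{ab}
\begin{gathered}
|a_\s(z)|\le C\quad\text{for }|z|\le\omega^2/2,\\
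\omega\,\phi_\s(r)^2\le C\min\bigl(\sqrt s,\,|1-r/\omega^2|^{-1/2}\bigr),\qquad|\phi_\s(r)\phi_\tau'(r)|\le C\quad\text{for }r\in\R.
\end{gathered}
\end{equation}

\subsection{Estimates for the step function}

All solutions of the Coulomb wave equation are bounded for $|\lambda|\ge1$, together with their derivatives. In particular $E$ and $E'$ are bounded on $\R$, and
\begin{equation}\label{Lb}
|L_k(z,r)|\le\frac{Ck}{1+k|z-r|}.
\end{equation}

\begin{lemma}\label{lem:step2}
There is $N_0$ such that, for $N\ge N_0$ and real $z$ and $r$,
\[
|a_\chi(z)-\e^{\ii\theta}E(kz)|\le C\,\frac{1+k^2z^2}N,\qquad
|K_\chi(z,r)-L_k(z,r)|\le\frac{Ck\,(1+k^2z^2+k^2r^2)}{N(1+k|z-r|)}.
\]
\end{lemma}

\begin{proof}
By scaling, $a_\chi$ depends only on $N$ and $\lambda=kz$, so we may take $t=1$. The function $\alpha=a_\chi(0)$ is bounded, and \eqref{aode} gives
\[
\frac{\mathrm d\alpha}{\mathrm dN}=\frac{2\ii}3\alpha+\frac1N\Bigl(\frac{\bar\alpha}6-\frac{4\ii\g}{3\pi}(\re\alpha)^3\Bigr).
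\]
A substitution $\tilde\alpha=\alpha+P(\alpha,\bar\alpha)/N$, with $P$ a polynomial, removes the non-resonant monomials $\bar\alpha$, $\alpha^3$, $\alpha\bar\alpha^2$, $\bar\alpha^3$. It leaves
\[
\frac{\mathrm d\tilde\alpha}{\mathrm dN}=\ii\Bigl(\frac23-\frac{\g|\tilde\alpha|^2}{2\pi N}\Bigr)\tilde\alpha+\OO(N^{-2}).
\]
Hence $\alpha=c\exp\ii\bigl(\frac23N-\frac{\g|c|^2}{2\pi}\log N\bigr)+\OO(1/N)$ for some $c\in\mathbb C$. We have $\re\alpha=\sqrt{\pi/\g}\,s^{1/4}y_\g(-s)$. The Ablowitz--Segur connection formula, see \cite{DZ} or \cite[Section 1]{BB}, states that $s^{1/4}y_\g(-s)=\sqrt{\kappa/\pi}\cos\theta+o(1)$. Therefore
\begin{equation}\label{alpha}
\alpha=\sqrt{\kappa/\g}\,\e^{\ii\theta}+\OO(1/N).
\end{equation}

Next we derive an equation in $z$. For $t=1$, the definition of $\phi_\s$ shows that $\phi_{\s(\cdot+\epsilon)}(z;x)=\phi_\s(z+\epsilon;x+\epsilon)$. Apply \eqref{rel} to $\chi(\cdot+\epsilon)-\chi=\g1_{[-\epsilon,0)}$ and let $\epsilon\to0$. Writing $\phi=\phi_\chi$, we find
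\begin{align*}
\pa_z\phi(z)&=-\phi'(z)+\g K_\chi(z,0)\phi(0),\\
\pa_z\phi'(z)&=\bigl(x-z-\g\phi(0)^2\bigr)\phi(z)+\g K_\chi(z,0)\phi'(0).
\end{align*}
The second equation is the $x$-derivative of the first. For $e(\lambda)=a_\chi(\lambda/k)/\alpha$, they read
\begin{equation}\label{eode}
\pa_\lambda e=-\ii e-\frac{\g|\alpha|^2}{\pi\lambda}\im e+\frac\ii N\Bigl(\lambda+\frac\g\pi(\re\alpha)^2\Bigr)\frac{\re(\alpha e)}\alpha,\qquad e(0)=1.
\end{equation}
The function $e_0=\f'-\ii\f$ solves $\pa_\lambda e_0=-\ii e_0-(2\nu/\lambda)\im e_0$, with $e_0(0)=1$.

Let $|\lambda|\le N/2$. Then $e$ is bounded, by \eqref{ab}. The singular term in \eqref{eode} is real, so $|\im e|\le C|\lambda|$. By \eqref{alpha}, the difference $\Delta=e-e_0$ satisfies
\[
\pa_\lambda\Delta=-\ii\Delta-\frac{2\nu}\lambda\im\Delta+\OO(\jb\lambda/N),\qquad\Delta(0)=0.
\]
For $|\lambda|\le1$, the imaginary part of this equation gives $|\im\Delta(\lambda)/\lambda|\le\sup|\Delta|+C/N$, the supremum being taken between $0$ and $\lambda$. Gronwall's lemma then yields $\Delta=\OO(1/N)$. For $|\lambda|\ge1$, the propagator of the homogeneous equation is bounded. Altogether,
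\[
|\Delta|+|\pa_\lambda\Delta|\le C(1+\lambda^2)/N,\qquad|\lambda|\le N/2.
\]
By \eqref{ua} and \eqref{alpha}, both estimates follow when $\Lambda=k\max(|z|,|r|)\le N/2$.

If $\Lambda>N/2$, Lemma \ref{lem:apriori} and \eqref{eode} give $|e|\le C\Lambda^{1/4}$ and $|\pa_\lambda e|\le C\Lambda^{5/4}/N$ on $[-\Lambda,\Lambda]$. So each of the two kernels separately obeys the second estimate. The first one follows in the same way for $|kz|>N/2$.
\end{proof}

\subsection{The model equation}

Let $\delta=\s-\chi$ and $\delta_R=\s_R-\chi$, with $R\ge1$. Note that $|\delta|\le C\jb r^{-1/2}$; on the negative axis this follows from \eqref{A} and Markov's inequality.

We first show that
\begin{equation}\label{inv}
\|(1-L_k\delta)^{-1}\|_{L^2(\R)}+\|(1-L_k\delta_R)^{-1}\|_{L^2(\R)}\le C\qquad\text{for all }k>0.
\end{equation}
Fix $k$ and let $t\to0$, so that $N\to\infty$. By Lemma \ref{lem:step2}, $K_\chi\to L_k$ locally uniformly. By \eqref{christ}, $0\le L_k\le(1-\g)^{-1}$. By \eqref{rel}, $(1-K_\chi\delta_R)^{-1}=1+K_{\s_R}\delta_R$, and this is bounded uniformly. On $L^2(-R,R)$ we have convergence in norm, so $1-L_k\delta_R$ has a uniformly bounded inverse there. Since $\delta_R$ is supported in $[-R,R]$, the same holds on $L^2(\R)$. Finally $\delta_R\to\delta$ uniformly, which proves \eqref{inv}.

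In particular, \eqref{b} with $\s_R$ in place of $\s$ has a unique bounded solution $b_R$.

\begin{lemma}\label{lem:comp}
Let $N\ge N_0$ and $R\le R'\le\omega^2/2$. Then
\begin{align}
|a_{\s_R}(z)-\e^{\ii\theta}b_R(z;k)|&\le CN^{-1}(1+kR')^{5/2}\log(2+kR'),&&|z|\le R',\label{core}\\
|\re a_\s(z)-\re a_{\s_R}(z)|&\le CR^{-1/2},&&|z|\le R/2.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Combine $\phi_{\s_R}=\phi_\chi+K_\chi(\delta_R\phi_{\s_R})$ with its $x$-derivative. This gives
\[
(1-K_\chi\delta_R)a_{\s_R}=a_\chi-\ii\omega^{-1}(\re a_\chi)\int\delta_R\,\phi_\chi\phi_{\s_R}\dd r.
\]
By \eqref{ab}, the last term is $\OO(R/\omega^2)=\OO(kR/N)$ on $[-R',R']$. Put $d=a_{\s_R}-\e^{\ii\theta}b_R$. Lemma \ref{lem:step2} and \eqref{ab} show that, on $[-R',R']$,
\[
|(1-L_k\delta_R)d|\le\rho:=CN^{-1}(1+kR')^2\log(2+kR').
\]
By \eqref{inv}, $\|d\|_{L^2(-R',R')}\le C\rho\sqrt{R'}$. By \eqref{Lb}, $\|L_k(z,\cdot)\|_{L^2}\le C\sqrt k$. Hence $|d|\le\rho+C\rho\sqrt{kR'}$, which is \eqref{core}.

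For \eqref{tail}, use $\phi_\s-\phi_{\s_R}=K_{\s_R}((\s-\s_R)\phi_\s)$. The function $\s-\s_R$ is supported in $|r|\ge R$, where it is $\OO(|r|^{-1/2})$. By \eqref{CD} and \eqref{ab}, for $|z|\le R/2$,
\[
\omega^{1/2}|\phi_\s(z)-\phi_{\s_R}(z)|\le C\int_{|r|\ge R}|r|^{-3/2}\bigl(1+|1-r/\omega^2|^{-1/2}\bigr)\dd r\le CR^{-1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:b}
Equation \eqref{b} has a unique bounded solution. It satisfies \eqref{bode} and, for all $k>0$,
\begin{equation}\label{bb}
|b(z;k)|\le C\quad(z\in\R),\qquad|b(z;k)-b_R(z;k)|\le CR^{-1/2}\quad(|z|\le R/2).
\end{equation}
\end{proposition}

\begin{proof}
Fix $k$ and let $t\to0$. By \eqref{core} and \eqref{ab}, $|b_R|\le C$ on $\R$. Apply \eqref{tail} with $\s_{R'}$ in place of $\s$, where $R'>R$. Since $\e^{\ii\theta}$ takes every value on the unit circle for arbitrarily small $t$, we obtain $|b_{R'}-b_R|\le CR^{-1/2}$ for $|z|\le R/2$. So $b_R$ converges to a function $b$ satisfying \eqref{bb}. By \eqref{Lb} and dominated convergence, $b$ solves \eqref{b}.

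If $d$ is bounded and $d=L_k\delta d$, then \eqref{Lb} gives $d(z)=\OO(|z|^{-1/2}\log|z|)$ at infinity. Hence $\delta d\in L^2$, then $d\in L^2$, and $d=0$ by \eqref{inv}. This proves uniqueness.

To derive \eqref{bode}, multiply \eqref{aode} for $\s_R$ by $\e^{-\ii\theta}$, and note that $\pa_k\theta=2\omega^2-3\nu/k$. Integrate over a compact interval of values of $k$, insert \eqref{core}, and let $t\to0$. The terms containing $\e^{\ii n\theta}$ with $n\ne0$ disappear, by the Riemann--Lebesgue lemma. Letting also $R\to\infty$, we obtain
\[
\ii\,\pa_kb=\Bigl(z-\frac{3\nu}k+\frac1{\pi k}\int|b|^2\dd\s\Bigr)b+\frac{B_\s}{2\pi k}\,\bar b.
\]
It follows that $\pa_k|b|^2=(\pi k)^{-1}\im(B_\s\bar b^2)$, whose integral against $\mathrm d\s$ is zero. So $\int|b|^2\dd\s$ is constant in $k$. By \eqref{b} and \eqref{Lb},
\begin{equation}\label{b0}
b(z;k)=E(kz)+\OO(\sqrt k)\longrightarrow\sqrt{\kappa/\g},\qquad k\to0.
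\end{equation}
Thus the constant is $\kappa=2\pi\nu$, and \eqref{bode} follows.
\end{proof}

\subsection{Asymptotics for $u_\s$ and $Q_\s$}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Fix $R$, and let $N\to\infty$ with $t\le t_0$. Then $\omega\to\infty$. Since $k\le t_0^{2/3}N^{1/3}$, the right-hand side of \eqref{core}, with $R'=R$, is $\OO(N^{-1/6}\log N)$. Together with \eqref{tail} and \eqref{bb}, this gives
\[
\re a_\s=\re(\e^{\ii\theta}b)+\OO(R^{-1/2})+o(1)\qquad\text{on }[-R/2,R/2].
\]
The complement of this interval has $\mathrm d\s$-measure $\OO(R^{-1/2})$. By \eqref{ab}, $(\re a_\s)^2$ is bounded for $r\le\omega^2/2$. The range $r>\omega^2/2$ contributes at most
\[
C\sqrt s\,\bigl(\g-\s(\omega^2/2)\bigr)=t^{1/3}\omega\cdot o(\omega^{-1})=o(1)
\]
to $\int(\re a_\s)^2\dd\s$. Since $R$ is arbitrary, we conclude that
\[
\int(\re a_\s)^2\dd\s=\int\bigl(\re(\e^{\ii\theta}b)\bigr)^2\dd\s+o(1)=\tfrac12\bigl(\kappa+\re[B_\s\e^{2\ii\theta}]\bigr)+o(1).
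\]
By \eqref{ua}, this is \eqref{osc}.

The bound $|B_\s|\le\kappa$ follows from \eqref{bode}, and $B_\s(0+)=\kappa$ follows from \eqref{b0}. By \eqref{bode} and \eqref{bb}, $b(z;k+l)=\e^{-\ii zl}b(z;k)+\OO(l/k)$ for $l\ge0$, uniformly in $z$. Hence, for fixed $n$,
\[
\limsup_{k\to\infty}\frac1n\int_k^{k+n}|B_\s|^2\le C\iint\min\Bigl(1,\frac1{n|r-r'|}\Bigr)\dd\s(r)\dd\s(r').
\]
If $\s$ is continuous, the right-hand side tends to $0$ as $n\to\infty$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:sharp}]
Take $t=1$ and $q=x/2-u_\s$. Formula \eqref{osc} would imply $\limsup_{x\to\infty}\sqrt x\,q(x)\le\kappa/\pi$. Choose $l>0$ such that
\[
K^\Ai(-l,-l)\ge1+(1-\g)^{-1}K^\Ai(0,0),
\]
and choose $c>l\kappa/\pi$. Let $\mathrm d\s$ have mass $cr_n^{-1/2}$ at $r_n=4^n$ for all large $n$, and the remaining mass at $0$. Then $\g-\s(r)=\OO(r^{-1/2})$. By \eqref{trace}, \eqref{Kint}, and \eqref{christ},
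\[
\int_{r_n}^{r_n+l}q\dd x\ge cr_n^{-1/2}\Bigl[K_\s(r_n,r_n)\Bigr]_{x=r_n}^{x=r_n+l}\ge cr_n^{-1/2}.
\]
So $\limsup\sqrt x\,q(x)\ge c/l>\kappa/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Let $J=\operatorname{sgn}\delta$, with $J=1$ where $\delta=0$, and
\[
G_1=|\delta|^{1/2}K_\chi|\delta|^{1/2},\qquad G_0=|\delta|^{1/2}L_k|\delta|^{1/2}.
\]
These operators are non-negative and trace class. By \eqref{rel}, we have to show that
\[
\log\det(1-JG_1)-\log\det(1-JG_0)=\OO(t^{2/3}).
\]
If $s\le N_0^{2/3}$, both traces are $\OO(t^{2/3})$, by \eqref{christ} and \eqref{Lb}, and the claim follows.

Let $N\ge N_0$, and put $\varepsilon=k(1+k^2)/N=t/x+t^2=\OO(t^{2/3})$. Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Lemma \ref{lem:step2}, \eqref{Lb}, and the moment assumption give
\[
|\tr J(G_1-G_0)|\le C\varepsilon,\qquad\|G_0\|_2^2\le Ck,\qquad\|G_1-G_0\|_2^2\le Ck(1+k^2)^2N^{-2}=\OO(t^{2/3}).
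\]
By \eqref{rel} and \eqref{christ}, $(J-G_1)^{-1}=J+J|\delta|^{1/2}K_\s|\delta|^{1/2}J$ is uniformly bounded. For small $t$, so is $(J-G_\mu)^{-1}$, where $G_\mu=G_0+\mu(G_1-G_0)$ and $0\le\mu\le1$. Since $(J-G_\mu)^{-1}=J+JG_\mu(J-G_\mu)^{-1}$, we obtain
\begin{align*}
|\pa_\mu\log\det(1-JG_\mu)|&=\bigl|\tr\bigl[(J-G_\mu)^{-1}(G_1-G_0)\bigr]\bigr|\\
&\le C\varepsilon+C\|G_\mu\|_2\|G_1-G_0\|_2=\OO(t^{2/3}).
\end{align*}
Integrating over $\mu\in[0,1]$ completes the proof.
\end{proof}

\end{document}
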